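\documentclass{amsart}
\usepackage{mathtools,amssymb,enumerate,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ed}{\operatorname{ed}}
\newcommand{\trdeg}{\operatorname{tr\,deg}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Pic}{\operatorname{Pic}}

\title[Endomorphisms compressible at every prime]{Endomorphisms of projective space that are compressible at every prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Koll\'ar and Zhuang asked whether polarized endomorphisms are incompressible. We prove that the version of this question at a prime has a negative answer for complex projective space, in every degree $d\geq 2$: for suitable $n$ there are endomorphisms of $\mathbb{P}^n$ of degree $d$ whose essential $p$-dimension is less than $n$ for all primes $p$. If the prime factors of $d$ are larger than $n+1$, our examples have essential dimension $n$, while the largest of their essential $p$-dimensions is $\lceil n/2\rceil$. We also show that $p$-incompressibility is not a constructible condition on endomorphisms of $\mathbb{P}^n$. We do not decide the original question for $\mathbb{P}^n$.
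\end{abstract}

\maketitle

\section{Introduction, and the statement of the main results}

Let $k$ be an algebraically closed field of characteristic $0$, $K$ an extension of $k$, $B$ a finite \'etale $K$-algebra. The \emph{essential dimension} $\ed B$ is the least transcendence degree over $k$ of an intermediate field $k\subseteq K_0\subseteq K$ to which $B$ descends. If $p$ is a prime, the \emph{essential $p$-dimension} $\ed_pB$ is the minimum of $\ed(B\otimes_KK')$ over the finite extensions $K'/K$ of degree prime to $p$. These invariants were introduced in \cite{BR} and \cite{RY}; see \cite{Rei} for a survey.

If $f\colon X'\to X$ is a finite surjective morphism of complex varieties, we write $\ed f$ and $\ed_pf$ for the invariants of the extension $\CC(X')/\CC(X)$. Thus
\[
\ed_pf\leq\ed f\leq\dim X\,.
\]
One calls $f$ \emph{incompressible} if $\ed f=\dim X$, and \emph{$p$-incompressible} if $\ed_pf=\dim X$.

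Koll\'ar and Zhuang \cite{KZ} asked whether polarized endomorphisms of projective varieties are incompressible. Two classes of examples are well understood.

\begin{enumerate}[\upshape(1)]
\item The endomorphism of $\PP^n$ that raises the coordinates to the $d$-th power is $p$-incompressible for every prime $p$ dividing $d$. This follows from the fixed point method of \cite{RY}.

\item Multiplication by $m\geq2$ on a complex abelian variety is incompressible \cite{KZ}. For multiplication by $p$, the stronger property of $p$-incompressibility had been proved in several cases by Gabber \cite{Gab} and by Fakhruddin and Saini \cite{FS}. On the other hand, Luo, Oguiso and Zhang \cite{LOZ} found compressible polarized endomorphisms of abelian varieties.
\end{enumerate}

For $\PP^n$, where every non-constant endomorphism that is not an automorphism is polarized, the question is open as far as we know. The usual lower bounds for essential dimension, which come from fixed points, ramification, or cohomological invariants, are in fact lower bounds for some $\ed_p$ (see the discussion in \cite{Rei}). It is therefore natural to ask whether every such endomorphism is $p$-incompressible for at least one prime $p$, as in (1).

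We show that this is false. The \emph{degree} of an endomorphism of $\PP^n$ will always be the degree of the forms that define it. We denote by $s_p(N)$ the sum of the digits of a positive integer $N$ in base $p$.

\begin{theorem}\label{thm:1}
Let $d\geq2$ and $n\geq2$, and assume that $s_p(n+1)\geq3$ for every prime $p$ dividing $d$. There is an endomorphism $f$ of\/ $\PP^n_\CC$ of degree $d$ such that
\[
\ed_pf<n\qquad\text{for every prime }p\,.
\]
\end{theorem}

For each $d$ the hypothesis holds for infinitely many $n$, for example when $n+2$ is divisible by $d^3$. It holds for quadratic maps of $\PP^6$, cubic maps of $\PP^4$, and quintic maps of $\PP^2$.

When $d$ has no small prime factors, the essential $p$-dimensions account for only half of the essential dimension.

\begin{theorem}\label{thm:2}
Let $d\geq2$ and $n\geq2$, and assume that all the prime factors of $d$ are larger than $n+1$. There is an endomorphism $f$ of\/ $\PP^n_\CC$ of degree $d$ such that
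\[
\ed f=n\qquad\text{and}\qquad\max_p\,\ed_pf=\lceil n/2\rceil\,.
\]
\end{theorem}

Finally, the endomorphisms that fail to be $p$-incompressible cannot be described by finitely many algebraic conditions.

\begin{theorem}\label{thm:3}
Let $p$ be a prime dividing $d$, and assume that $s_p(n+1)\geq3$. In the variety of endomorphisms of\/ $\PP^n_\CC$ of degree $d$, the set of $p$-incompressible endomorphisms is not constructible.
\end{theorem}

These results fall short of answering the question of Koll\'ar and Zhuang for $\PP^n$. The maps of Theorem~\ref{thm:2} are incompressible, and when all the prime factors of $d$ are at most $n$ we do not know whether the maps of Theorem~\ref{thm:1} are. What the results do show is that a positive answer cannot be obtained one prime at a time, for any $n\geq2$.

The examples are the maps of Latt\`es type that isogenies of elliptic curves induce on complete linear systems. They are described in Section~\ref{sec:maps}, where we state a more precise result, Theorem~\ref{thm:4}, which implies the three theorems above.

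Three ideas in the proof come from earlier work. That an isogeny can be compressed by dividing by an abelian subvariety, and that rationally connected quotients give lower bounds, are both taken from \cite{KZ}. The use of Tate curves to prove $p$-incompressibility goes back to Gabber \cite{Gab}. Our observation is that the Galois closure of a map of Latt\`es type is an abelian variety that is simple as a module for the symmetric group, but is not simple for its Sylow subgroups. This is what separates $\ed$ from all the $\ed_p$.

\section{The endomorphisms attached to an isogeny}\label{sec:maps}

Fix $n\geq2$, and set
\[
W=S_{n+1}\,,\qquad\Lambda=\{(a_0,\dots,a_n)\in\ZZ^{n+1}\mid a_0+\dots+a_n=0\}\,.
\]
For a complex elliptic curve $E$, consider the abelian variety
\[
A(E)=E\otimes\Lambda=\{(x_0,\dots,x_n)\in E^{n+1}\mid x_0+\dots+x_n=0\}\,.
\]
Forgetting $x_0$ identifies $A(E)$ with $E^n$. The group $W$ acts on $A(E)$ by permuting the coordinates, and the tangent space at the origin is the standard representation $\Lambda\otimes\CC$, which is faithful and irreducible. By Abel's theorem, the quotient $A(E)/W$ is the complete linear system of the divisor $(n+1)[0]$ on $E$. In particular it is isomorphic to $\PP^n$.

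Let $\alpha\colon E\to E'$ be an isogeny of degree $d\geq2$, with kernel $C$. It induces a $W$-equivariant isogeny $A(E)\to A(E')$, with kernel $V=C\otimes\Lambda\simeq C^n$, and hence a finite morphism
\[
f_\alpha\colon\PP^n\simeq A(E)/W\longrightarrow A(E')/W\simeq\PP^n\,.
\]
A general fiber of $f_\alpha$ has $d^n$ points, so $f_\alpha$ is an endomorphism of degree $d$. It depends on the choice of coordinates on the source and the target, but its essential dimensions do not. Notice that $E'$ need not be isomorphic to $E$. This matters for us, since we will need $C$ not to be stable under the endomorphisms of $E$.

\begin{theorem}\label{thm:4}
Let $\alpha\colon E\to E'$ be as above, and let $p$ be a prime.
\begin{enumerate}[\upshape(1)]
\item If $p$ does not divide $d$, then $\ed_pf_\alpha=\lfloor(n+1)/p\rfloor$.

\item If $p$ divides $d$, then $\ed f_\alpha\geq n-\lfloor n/p\rfloor$.

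\item If $p$ divides $d$ and the $j$-invariant of $E$ is transcendental, then $\ed_pf_\alpha=n$.

\item Suppose that $E$ has an endomorphism $\theta$ such that the homomorphism $E^2\to E$ given by $(x,y)\mapsto x+\theta(y)$ is injective on $C^2$. Then
\[
\ed_pf_\alpha\leq n-\Bigl\lfloor\frac{s_p(n+1)-1}{2}\Bigr\rfloor\,.
\]
\end{enumerate}
\end{theorem}

The hypothesis of (4) can be met in every degree.

\begin{example}\label{ex:cm}
Let $m$ be a positive integer, and set $E_m=\CC/\ZZ[\sqrt{-m}]$. Let $C\subseteq E_m$ be the cyclic group generated by the class of $1/d$, and let $\alpha_m\colon E_m\to E_m/C$ be the projection. Take for $\theta$ the multiplication by $\sqrt{-m}$. If $a$ and $b$ are integers, then $(a+b\sqrt{-m})/d$ lies in $\ZZ[\sqrt{-m}]$ if and only if $d$ divides both $a$ and $b$. So $\alpha_m$ satisfies the hypothesis of Theorem~\ref{thm:4}(4). The curves $E_m$ are pairwise non-isomorphic, because their endomorphism rings are.

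For $n=2$ and $d=5$ we obtain quintic endomorphisms of $\PP^2$ with $\ed f=2$ and $\ed_pf\leq1$ for all $p$.
\end{example}

\section{Proofs of the theorems}

We begin with some preliminaries.

\subsection*{Reduction to group actions}

The following is standard (compare \cite[\S2]{BR}).

\begin{lemma}\label{lem:subfield}
Let $B$ be a finite \'etale $K$-algebra, $L$ its splitting field, $G=\Gal(L/K)$. Then $\ed B$ is the least transcendence degree of a $G$-stable field $k\subseteq F\subseteq L$ on which $G$ acts faithfully.

Furthermore, if $P$ is a Sylow $p$-subgroup of $G$ and $k\subseteq F\subseteq L$ is a $P$-stable field on which $P$ acts faithfully, then $\ed_pB\leq\trdeg_kF$.
\end{lemma}

\begin{proof}
Suppose that $B\simeq B_0\otimes_{K_0}K$, and call $F$ the field generated by the images of the $K_0$-homomorphisms $B_0\to L$. It is $G$-stable and algebraic over $K_0$. Since $FK=L$, the action of $G$ on $F$ is faithful.

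Conversely, if $G$ acts faithfully on $F$, then $F/F^G$ is Galois with group $G$, and $F\otimes_{F^G}K\simeq L$. The finite $G$-set that defines $B$ then defines an \'etale $F^G$-algebra whose extension to $K$ is $B$.

For the last statement, apply the first to $B\otimes_KL^P$, whose splitting field is $L$, and notice that $[L^P:K]$ is prime to $p$.
\end{proof}

We now identify the splitting field for the maps $f_\alpha$. Write $A=A(E)$. The group $G=V\rtimes W$ acts faithfully on $A$, with $V$ acting by translations, and $f_\alpha$ is the projection $A/W\to A/G$.

\begin{lemma}\label{lem:closure}
The splitting field of\/ $\CC(A)^W$ over $\CC(A)^G$ is $\CC(A)$.
\end{lemma}

\begin{proof}
We have to show that a normal subgroup $N$ of $G$ contained in $W$ is trivial. Since $N$ and $V$ are normal and intersect trivially, they commute; that is, $N$ acts trivially on $V$. Choose $c\in C$ different from $0$. For $i\neq j$, the group $V$ contains the point with coordinates $x_i=c$, $x_j=-c$, and $0$ elsewhere. Hence $N$ preserves every two-element subset of $\{0,\dots,n\}$. As $n\geq2$, this forces $N$ to be trivial.
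\end{proof}

\subsection*{A lower bound from valuations}

The next lemma is a valuative form of the fixed point method. It is proved by restricting a valuation to a field of definition, a technique that is also used in \cite{BRV} and \cite{BV}. We need to allow valuations that are not trivial on the base field.

\begin{lemma}\label{lem:valuation}
Let $B$, $L$ and $G$ be as in Lemma~\ref{lem:subfield}. Suppose that $L$ has a valuation $w$, with residue field of characteristic $0$, whose inertia group contains a subgroup $H\simeq(\ZZ/p)^r$. Then $\ed_pB\geq r$.
\end{lemma}

\begin{proof}
Extend $w$ to an algebraic closure $\overline K$ of $L$, and call $K^{\mathrm{sh}}\subseteq\overline K$ the corresponding strict henselization of $K$. The group $I=\Gal(LK^{\mathrm{sh}}/K^{\mathrm{sh}})$ is the inertia group of $w$; it is abelian, because the residue characteristic is $0$.

Let $K'/K$ be a finite extension of degree prime to $p$. The algebra $K'\otimes_KK^{\mathrm{sh}}$ is a product of fields, and one of them, say $\Omega$, has degree prime to $p$ over $K^{\mathrm{sh}}$. Embed $\Omega$ in $\overline K$ over $K^{\mathrm{sh}}$. Then $\Gal(L\Omega/\Omega)$ is a subgroup of $I$ of index prime to $p$, so it contains $H$. By Lemma~\ref{lem:subfield} there is an $H$-stable field $k\subseteq F\subseteq L\Omega$, on which $H$ acts faithfully, with
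\[
\trdeg_kF=\ed(B\otimes_K\Omega)\leq\ed(B\otimes_KK')\,.
\]

The group $H$ preserves the restriction of $w$ to $F$ and acts trivially on its residue field. So $F/F^H$ is totally and tamely ramified, and the quotient of value groups $w(F^\times)/w((F^H)^\times)$ is isomorphic to the character group of $H$. It follows that $\Gamma=w(F^\times)/w(k^\times)$ has a quotient isomorphic to $(\ZZ/p)^r$. Since $w(k^\times)$ is divisible, $\Gamma$ is torsion-free, and therefore its rational rank is at least $r$. Elements of $F$ whose values are linearly independent in $\Gamma$ are algebraically independent over $k$. Hence $\trdeg_kF\geq r$.
\end{proof}

\subsection*{Rationally connected quotients}

We will use the following result of Koll\'ar and Zhuang \cite{KZ}. For Theorem~\ref{thm:2} only the case $p>\dim Y+1$ is needed, which is due to Xu \cite{Xu}.

\begin{theorem}[Koll\'ar--Zhuang]\label{thm:KZ}
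If $(\ZZ/p)^r$ acts faithfully by birational transformations on a rationally connected complex variety $Y$, then $r\leq\frac{p}{p-1}\dim Y$.
\end{theorem}

The next proposition is an equivariant version of a step in the argument of \cite{KZ}.

\begin{proposition}\label{prop:rc}
Let $\CC\subseteq F\subseteq\CC(A)$ be a $W$-stable field with $\trdeg_\CC F<n$. Then $F$ is the function field of a rationally connected variety.
\end{proposition}

\begin{proof}
The field $F$ is finitely generated. Call $F'\subseteq F$ the function field of the base of the maximal rationally connected fibration of a smooth projective model of $F$. It is stable under all the automorphisms of $F$ over $\CC$, and in particular under $W$. Set $r=\trdeg_\CC F'$. We assume that $r>0$, and derive a contradiction.

Let $Z$ be a smooth projective model of $F'$. By \cite{GHS} it is not uniruled, so by \cite{BDPP} its canonical bundle $\omega_Z$ is pseudo-effective. The dominant rational map $\phi\colon A\dashrightarrow Z$ is defined on an open subset $U$ whose complement has codimension at least $2$. The pullback $\phi^*\colon\Pic Z\to\Pic U=\Pic A$ carries effective classes to effective classes. Hence $M=\phi^*\omega_Z$ has non-negative degree with respect to a fixed polarization of $A$.

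Pulling back differential forms gives a non-zero homomorphism $M\to\Omega^r_A$ on $U$, which extends to $A$. The bundle $\Omega^r_A$ is trivial, and the components of this homomorphism are sections of $M^{-1}$. The divisor of a non-zero component has degree at most $0$, so it is empty. Thus $M$ is trivial, and its image is generated by a translation-invariant $r$-form $\eta$. In other words, if $t_1$, \dots,~$t_r$ is a transcendence basis of $F'$, then
\[
dt_1\wedge\dots\wedge dt_r=h\eta
\]
for some non-zero $h\in\CC(A)$.

This shows that $\eta$ is decomposable, so it determines an $r$-dimensional subspace of the cotangent space of $A$ at the origin. Since $F'$ is $W$-stable, every element of $W$ multiplies $\eta$ by a rational function, which must be constant. So this subspace is $W$-stable. As $0<r<n$, this contradicts the irreducibility of the standard representation.
\end{proof}

\subsection*{The proofs}

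By Lemma~\ref{lem:closure} we can apply Lemmas \ref{lem:subfield} and~\ref{lem:valuation} to $f_\alpha$, with $L=\CC(A)$ and $G=V\rtimes W$. We fix a Sylow $p$-subgroup $Q$ of $W$.

\subsubsection*{The proof of Theorem~\ref{thm:4}(1)}

Set $r=\lfloor(n+1)/p\rfloor$. As $p$ does not divide $d$, the group $Q$ is a Sylow $p$-subgroup of $G$. It embeds in the wreath product $(\ZZ/p)\wr S_r$, so it has a faithful complex representation of dimension $r$. By the normal basis theorem $L$ contains a copy of this representation. The field that it generates has transcendence degree at most $r$, so $\ed_pf_\alpha\leq r$ by Lemma~\ref{lem:subfield}.

Conversely, let $H\simeq(\ZZ/p)^r$ be generated by $r$ disjoint $p$-cycles. It fixes the origin of $A$, and we can choose a regular system of parameters $t_1$, \dots,~$t_n$ at the origin made of eigenvectors for $H$. The lexicographic valuation of $\CC[[t_1,\dots,t_n]]$ induces an $H$-invariant valuation of $L$ with residue field $\CC$. Its inertia group contains $H$, so $\ed_pf_\alpha\geq r$ by Lemma~\ref{lem:valuation}.

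\subsubsection*{The proof of Theorem~\ref{thm:4}(2)}

Let $F\subseteq L$ be a $G$-stable field with a faithful action of $G$ and with $\trdeg_\CC F=\ed f_\alpha$. If $\trdeg_\CC F=n$ there is nothing to prove. Otherwise $F$ is the function field of a rationally connected variety, by Proposition~\ref{prop:rc}. Since $V$ contains $(\ZZ/p)^n$, Theorem~\ref{thm:KZ} gives $\ed f_\alpha\geq n-n/p$. The left hand side is an integer, so the result follows.

\subsubsection*{The proof of Theorem~\ref{thm:4}(3)}

Choose a subgroup $C_0\subseteq C$ of order $p$. Let $k$ be the completion of an algebraic closure of $\CC((q))$. It is algebraically closed, and has a valuation $v$ with value group $\QQ$ and residue field $\CC$. Let $E_q$ be the Tate curve over $k$, so that $E_q(k)=k^\times/q^\ZZ$.

The pairs $(E,C_0)$ and $(E_q,\mu_p)$ have transcendental $j$-invariants, so both lie over the generic point of the modular curve $Y_0(p)_\QQ$, which is irreducible. The fields $\CC$ and $k$ have the same transcendence degree over the function field of this curve. Hence there is an isomorphism of fields $\CC\simeq k$ that carries $(E,C_0)$ to a pair isomorphic to $(E_q,\mu_p)$. By transport of structure we may work over $k$, and assume that $(E,C_0)=(E_q,\mu_p)$.

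Call $R$ the ring of Laurent series $\sum_{I\in\ZZ^n}a_Iz^I$ over $k$ that converge on $(k^\times)^n$. The coordinate functions of $E_q$ are quotients of theta series, so the Tate uniformization embeds $L=k(E_q^n)$ in the fraction field of $R$. Under this embedding the subgroup $H=C_0^n=\mu_p^n$ of $V$ acts by scaling the variables.

Choose real numbers $\lambda_1$, \dots,~$\lambda_n$ such that $1$, $\lambda_1$, \dots,~$\lambda_n$ are linearly independent over $\QQ$, and set
\[
w\Bigl(\sum_Ia_Iz^I\Bigr)=\min_I\bigl(v(a_I)+I\cdot\lambda\bigr)\,.
\]
For a non-zero series the minimum is attained at exactly one index. It follows that $w$ defines an $H$-invariant valuation of the fraction field of $R$, with the same residue field as $k$. So $H$ lies in the inertia group of the restriction of $w$ to $L$, and $\ed_pf_\alpha\geq n$ by Lemma~\ref{lem:valuation}.

\subsubsection*{The proof of Theorem~\ref{thm:4}(4)}

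Set $s=s_p(n+1)$. If $V_p$ is the $p$-primary part of $V$, then $P=V_p\rtimes Q$ is a Sylow $p$-subgroup of $G$.

If $n+1=\sum_ia_ip^i$ is the expansion in base $p$, then $Q$ has $a_i$ orbits of size $p^i$ on $\{0,\dots,n\}$ for each $i$, so it has $s$ orbits in all. Hence the lattice of invariants $\Lambda^Q$ has rank $s-1$. It is saturated in $\Lambda$, so it is a direct summand of $\Lambda$ as an abelian group. Therefore $A_0=E\otimes\Lambda^Q$ is an abelian subvariety of $A$, fixed pointwise by $Q$, and a basis of $\Lambda^Q$ gives identifications
\[
A_0=E^{s-1}\,,\qquad A_0\cap V=C^{s-1}\,.
\]

Set $t=\lfloor(s-1)/2\rfloor$, and call $D\subseteq A_0$ the image of the embedding
\[
E^t\longrightarrow E^{s-1}\,,\qquad(y_1,\dots,y_t)\longmapsto\bigl(-\theta(y_1),y_1,\dots,-\theta(y_t),y_t\bigr)\,,
\]
where a last coordinate $0$ is added if $s-1$ is odd. The hypothesis on $\theta$ implies that $D\cap V=0$.

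Since $D$ is $Q$-stable, $P$ acts on the abelian variety $A/D$, and the projection $A\to A/D$ is equivariant. We claim that this action is faithful. Suppose that $v\sigma$ acts trivially, with $v\in V_p$ and $\sigma\in Q$. Looking at the image of the origin we see that $v\in D$, so $v=0$. Now $\sigma$ acts trivially on the tangent spaces of both $D$ and $A/D$. Having finite order, it acts trivially on the tangent space of $A$, and so $\sigma=1$.

Applying Lemma~\ref{lem:subfield} to $F=\CC(A/D)$, we get $\ed_pf_\alpha\leq n-t$, as claimed.

\subsubsection*{The proof of Theorem~\ref{thm:1}}

Take $f=f_{\alpha_m}$, with $\alpha_m$ as in Example~\ref{ex:cm}. If $p$ divides $d$, then $\ed_pf\leq n-1$ by Theorem~\ref{thm:4}(4). Otherwise, by Theorem~\ref{thm:4}(1), we have $\ed_pf\leq\lfloor(n+1)/2\rfloor<n$.

\subsubsection*{The proof of Theorem~\ref{thm:2}}

Take the same $f$. If $p$ divides $d$, then $p>n+1$. So Theorem~\ref{thm:4}(2) gives $\ed f=n$; and since $s_p(n+1)=n+1$, Theorem~\ref{thm:4}(4) gives
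\[
\ed_pf\leq n-\lfloor n/2\rfloor=\lceil n/2\rceil\,.
\]
If $p$ does not divide $d$, then $\ed_pf=\lfloor(n+1)/p\rfloor\leq\lceil n/2\rceil$ by Theorem~\ref{thm:4}(1). As $d$ is odd this applies to $p=2$, for which equality holds.

\subsubsection*{The proof of Theorem~\ref{thm:3}}

The irreducible modular curve $Y_1(5d)$ carries a universal elliptic curve with a section $\xi$ of order $5d$. Dividing by the subgroup generated by $5\xi$ we obtain a family of isogenies of degree $d$, and the construction of Section~\ref{sec:maps} gives a finite morphism between two projective bundles over $Y_1(5d)$. By trivializing these over a dense open subset $S$, we get a morphism from $S$ to the variety of endomorphisms of $\PP^n$ of degree $d$.

If the $p$-incompressible endomorphisms formed a constructible set, its inverse image $S'$ in the curve $S$ would be finite or cofinite. By Theorem~\ref{thm:4}(3), $S'$ contains all the points with transcendental $j$-invariant, so it is infinite. On the other hand, all but finitely many of the distinct points $\bigl(E_m,1/(5d)\bigr)$ lie in $S$. They correspond to the isogenies $\alpha_m$ of Example~\ref{ex:cm}, so by Theorem~\ref{thm:4}(4) none of them lies in $S'$. Hence $S'$ is not cofinite either, and this concludes the proof.

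\begin{thebibliography}{BDPP13}

\bibitem[BDPP13]{BDPP}
S.~Boucksom, J.-P. Demailly, M.~P\u{a}un, and T.~Peternell, \emph{The pseudo-effective cone of a compact K\"ahler manifold and varieties of negative Kodaira dimension}, J. Algebraic Geom. \textbf{22} (2013), 201--248.

\bibitem[BR97]{BR}
J.~Buhler and Z.~Reichstein, \emph{On the essential dimension of a finite group}, Compositio Math. \textbf{106} (1997), 159--179.

\bibitem[BRV18]{BRV}
P.~Brosnan, Z.~Reichstein, and A.~Vistoli, \emph{Essential dimension in mixed characteristic}, Doc. Math. \textbf{23} (2018), 1587--1600.

\bibitem[BV21]{BV}
G.~Bresciani and A.~Vistoli, \emph{The genericity theorem for the essential dimension of tame stacks}, arXiv:2111.01117.

\bibitem[FS22]{FS}
N.~Fakhruddin and R.~Saini, \emph{Finite groups scheme actions and incompressibility of Galois covers: beyond the ordinary case}, Doc. Math. \textbf{27} (2022), 151--182.

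\bibitem[Gab02]{Gab}
O.~Gabber, appendix to J.-L. Colliot-Th\'el\`ene, \emph{Exposant et indice d'alg\`ebres simples centrales non ramifi\'ees}, Enseign. Math. (2) \textbf{48} (2002), 127--146.

\bibitem[GHS03]{GHS}
T.~Graber, J.~Harris, and J.~Starr, \emph{Families of rationally connected varieties}, J. Amer. Math. Soc. \textbf{16} (2003), 57--67.

\bibitem[KZ24]{KZ}
J.~Koll\'ar and Z.~Zhuang, \emph{Essential dimension of isogenies}, preprint, 2024.

\bibitem[LOZ25]{LOZ}
Y.~Luo, K.~Oguiso, and D.-Q. Zhang, \emph{Essential dimensions of polarized endomorphisms of abelian varieties}, preprint, 2025.

\bibitem[Rei10]{Rei}
Z.~Reichstein, \emph{Essential dimension}, Proceedings of the International Congress of Mathematicians, Vol.~II, Hindustan Book Agency, New Delhi, 2010, 162--188.

\bibitem[RY00]{RY}
Z.~Reichstein and B.~Youssin, \emph{Essential dimensions of algebraic groups and a resolution theorem for $G$-varieties}, with an appendix by J.~Koll\'ar and E.~Szab\'o, Canad. J. Math. \textbf{52} (2000), 1018--1056.

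\bibitem[Xu20]{Xu}
J.~Xu, \emph{A remark on the rank of finite $p$-groups of birational automorphisms}, C. R. Math. Acad. Sci. Paris \textbf{358} (2020), 827--829.

\end{thebibliography}

\end{document}
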